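# A short proof of the Fujita–Kato theorem, with optimal decay, for the Vlasov–Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danchin proved that the Vlasov–Navier–Stokes system on $\mathbb R^3$ has a unique global solution when the initial velocity is integrable and small in $H^{1/2}$ and the particles are localized in velocity and have small kinetic energy. He also obtained the optimal decay rates $t^{-3/2}$ for the energy and $t^{-5/2}$ for the dissipation. We give a short proof. Because the fluid is incompressible, the compression of the particles is quadratic in $\nabla u$, so their density can be bounded without any decay estimate. Existence then follows from Banach's fixed point theorem, and decay from two differential inequalities. The proof also shows that integrability of the initial velocity is not needed for global existence, which answers a question of Danchin.

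## 1. Introduction

For $t\ge0$ and $x,v\in\mathbb R^3$, consider

$$
\begin{cases}
\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v((u-v)f)=0,\\
\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=F:=\int(v-u)f\,dv,\\
\operatorname{div}u=0.
\end{cases}\tag{VNS}
$$

Set $\rho=\int f\,dv$ and $j=\int vf\,dv$. The energy and the dissipation are

$$
E=\tfrac12\|u\|_2^2+\tfrac12\iint|v|^2f,\qquad D=\|\nabla u\|_2^2+\iint|v-u|^2f .
$$

We write $\langle v\rangle=(1+|v|^2)^{1/2}$, denote the 1-Wasserstein distance by $d_{\rm W}$, and put

$$
[w]_\eta=\sup_{0<|x-y|\le1}\frac{|w(x)-w(y)|}{|x-y|\,(1-\log|x-y|)^{1-\eta}} .
$$

In $L^pX$ the first norm is in time, over $\mathbb R_+$ unless another interval is specified.

### The theorem

Let $u_0$ be divergence free, and let $0\le f_0\in L^1\cap L^\infty$ with $\iint f_0\le M$. We treat two cases together:

- **(I)** $\sigma=\frac12$, and $f_0\le\Lambda\langle v\rangle^{-q}$ for some $q>5$.
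- **(II)** $\sigma=1$, and $\int\langle v\rangle^2\|f_0(\cdot,v)\|_\infty\,dv\le\Lambda$.

Put $t_0=\frac12$ in case (I) and $t_0=0$ in case (II). The solution class is defined in Section 2. It contains the uniqueness classes of [D1].

**Theorem.** *There is $c_0=c_0(M,\Lambda)>0$ such that, if*

$$\|u_0\|_{H^\sigma}^2+\iint|v|^2f_0\le c_0,$$

*then (VNS) has a unique global solution. It has the following properties.*

**(1)** *Mass is conserved, $E(t)+\int_0^tD=E(0)$ for all $t$, and*

$$
u\in C_b(\mathbb R_+;H^\sigma)\cap L^2L^\infty,\qquad \nabla u\in L^2H^\sigma,\qquad \int\langle v\rangle^2f\,dv\in L^\infty(\mathbb R_+\times\mathbb R^3).
$$

*Also $\int_0^T[u]_\eta\,dt<\infty$ for all $T<\infty$ and $0\le\eta<\frac12$. In case (II), $\nabla P\in L^2L^2$.*

**(2)** *Suppose in addition that $u_0\in L^1$. Then $\nabla u\in L^1(t_0,\infty;L^\infty)$ and $j_\infty:=\int_0^\infty j\,dt\in L^1$. For all positive $t\ge2t_0$,*

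$$E(t)\le Ct^{-3/2},\qquad D(t)\le Ct^{-5/2},$$

$$\|(j-\rho u)(t)\|_1+d_{\rm W}\big(f(t),\rho(t)\otimes\delta_{v=u(t)}\big)\le Ct^{-5/4},$$

$$\|\rho(t)-\rho_0+\operatorname{div}j_\infty\|_{\dot W^{-1,1}}\le Ct^{-1/4}.$$

*Here $C$ depends only on $M,\Lambda,q$ and $\|u_0\|_1$. Finally, $\rho(t)$ converges weakly-$*$ in $L^\infty$ as $t\to\infty$.*

Since $L^1\cap\dot H^{1/2}\subset H^{1/2}$, case (I) contains Danchin's Fujita–Kato theorem [D1, Theorem 1.8] in full.

Case (II) gives his auxiliary $H^1$ result [D1, Theorem 1.1 and Corollary 1.6], with one correction. The uniform bound on $\langle v\rangle^2f$ is printed there in $L^1_vL^\infty_x$, whereas the computation in [D1, Appendix A] gives $L^\infty_xL^1_v$, as above. Section 8 shows that the printed order of the norms is false in general.

### Previous work

For $f=0$, global solvability for small $H^{1/2}$ data goes back to Fujita and Kato [FK]. Weak solutions of (VNS) were constructed in [BDGM]. The large-time behaviour of small solutions was described on the torus by Han-Kwan, Moussa and Moyano [HMM]. Han-Kwan [H] treated $\mathbb R^3$, with the rate $t^{-3/2+\varepsilon}$. Danchin [D1] reached critical regularity and the optimal rates.

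To my knowledge, his is the only proof of that theorem. The later global result in critical Besov spaces [HMMM2] invokes [D1] and assumes $u_0\in\dot B^{-3/2}_{2,\infty}$. The treatment of the monokinetic system in [D2] follows the strategy of [D1]. Lemarié [L] constructs global multiphase solutions with no integrability assumption on $u_0$, but needs $u_0\in\dot B^{1/2}_{2,1}$ and densities that are small in $\dot B^{3/2}_{2,1}$.

### What is new

In [HMM, H, D1], the density bound rests on the smallness of $\int_0^\infty\|\nabla u\|_\infty dt$. This needs decay, and decay needs the density bound. Danchin closes this loop with an energy estimate for the time-differentiated equation, two rounds of negative Besov estimates, and Stokes estimates in Lorentz spaces. He then constructs $H^1$ solutions by approximation and glues them to separately constructed local $H^{1/2}$ solutions.

Lemma 1 below removes the loop: it is enough that $\|\nabla u\|_\infty$ be small in $L^1_t+L^2_t$. This follows from a square-integrable drag force, which is what the energy identity controls. None of the steps just listed is then needed, and one linear stability estimate gives both existence and uniqueness.

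The result is also stronger. Part (1) does not assume $u_0\in L^1$, which answers the first open question of [D1, Section 1], and $c_0$ is independent of $\|u_0\|_1$.

Several ingredients are borrowed:

- The Riccati equation for inertial particles, and the fact that their compressibility is quadratic in $\nabla u$, are familiar in physics [FFS, Ma]. Treating each initial velocity separately is the multiphase viewpoint of [BEH, L].
- Solving Navier–Stokes in Fourier-$L^1$ norms follows [LL, CW].
- Lemma 4 adapts the Lagrangian argument of [HMMM1]. It exploits the second-order form of the characteristics, in the spirit of [Mi].
- Section 7 uses the frequency splitting of Nash and Schonbek [N, S] and the evolution of $D$ computed in [LSZ, D1].

## 2. Conventions and standard facts

A divergence-free field $w$ is *admissible* on $[0,T]$ if

$$w\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1\cap L^\infty),\qquad \int_0^T[w]_0\,dt<\infty.$$

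A *solution* of (VNS) is a distributional solution such that, on every $[0,T]$, the field $u$ is admissible and both $f$ and $\int\langle v\rangle^2f\,dv$ are bounded. The pressure is given by $\nabla P=(I-\mathbb P)(F-u\cdot\nabla u)$, where $\mathbb P$ is the Leray projector.

Besides the embedding $\dot H^1\subset L^6$ and the boundedness of $\mathbb P$ on $L^4$, we use four standard facts.

**Characteristics** ([BCD, Chapter 3], [DL]). For admissible $w$, the system

$$X'=V,\qquad V'=w(t,X)-V,\qquad (X,V)|_{t=0}=(x,v)$$

defines a flow of homeomorphisms that multiplies Lebesgue measure by $e^{-3t}$. The Vlasov equation with field $w$ has a unique bounded solution $f[w]$, and $f[w](t,X_t,V_t)=e^{3t}f_0(x,v)$. Equivalently, $f[w](t)$ is the image of $d\mu=f_0\,dx\,dv$ under the flow. In particular, mass is conserved.

**Heat equation.** If $\partial_tz-\Delta z=h$, then

$$
\|z\|_{(r)}:=\|z\|_{L^\infty H^r}+\|\nabla z\|_{L^2H^r}\le C\big(\|z(0)\|_{H^r}+\||\nabla|^{-1}h\|_{L^2H^r}\big),\tag{2.1}
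$$

and $z$ is continuous in $H^r$ when the right side is finite.

**Maximal function** ([Ha]). For $\phi\in H^1$ there is $\phi^*\ge0$ with $\|\phi^*\|_2\le C\|\nabla\phi\|_2$ such that, for $x,y$ outside a null set,

$$|\phi(x)-\phi(y)|\le|x-y|\,(\phi^*(x)+\phi^*(y)).\tag{2.2}$$

**Hadamard's theorem.** A proper $C^1$ map of $\mathbb R^3$ to itself with nonvanishing Jacobian is a diffeomorphism.

We write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. Put $W=V-w(t,X)$ and $F[w]=\int(v-w)f[w]\,dv$. Then

$$V'=-W,\qquad \int F[w]\cdot\phi\,dx=\int W\cdot\phi(X)\,d\mu,\tag{2.3}$$

$$|V_t-e^{-t}v|\le\int_0^te^{s-t}\|w(s)\|_\infty ds\le\|w\|_{L^2(0,t;L^\infty)}.\tag{2.4}$$

In case (I), (2.4) gives $f[w]\le C_{T,w}\langle v\rangle^{-q}$ on $[0,T]$. So in that case the moment condition in the definition of a solution is automatic.

## 3. The density bound

**Lemma 1.** *Let $w\in L^1_{\rm loc}([t_0,\infty);C^1_b)$ be divergence free. Assume that there are $g_1,g_2\ge0$ with*

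$$\|\nabla w(t)\|_\infty\le g_1(t)+g_2(t),\qquad \|g_1\|_{L^1(t_0,\infty)}+\|g_2\|_{L^2(t_0,\infty)}\le\tfrac18.\tag{3.1}$$

*Let $X_t(x,v)$ be the position of the characteristic that starts from $(x,v)$ at time $t_0$. Then, for all $t\ge t_0$ and $h,\psi\ge0$,*

$$\iint\psi(X_t(x,v))\,h(x,v)\,dx\,dv\le e\,\|\psi\|_1\int\|h(\cdot,v)\|_\infty\,dv.$$

*Proof.* Fix $(x,v)$. The matrix $J=D_xX$ solves

$$J''+J'=\nabla w(t,X)J,\qquad J(t_0)=I,\quad J'(t_0)=0.$$

As long as $J$ is invertible, $Q=J'J^{-1}$ satisfies

$$Q'+Q+Q^2=\nabla w(t,X),\qquad Q(t_0)=0,\qquad(\log\det J)'=\operatorname{tr}Q.\tag{3.2}$$

Hence, in operator norm,

$$|Q(t)|\le\int_{t_0}^te^{s-t}(g_1+g_2)\,ds+\int_{t_0}^te^{s-t}|Q|^2\,ds.$$

By Young's convolution inequality, the first term has norm at most $\frac18$ in both $L^\infty_t$ and $L^2_t$. While $|Q|\le\frac14$, we get $|Q|\le\frac18+\frac1{16}<\frac14$, and $\det J$ cannot reach zero, by (3.2). By continuity, $J$ is invertible and $|Q|\le\frac14$ for all times.

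Young's inequality now gives $\|Q\|_{L^2(t_0,t)}\le\frac18+\frac14\|Q\|_{L^2(t_0,t)}$, so $\|Q\|_{L^2(t_0,t)}\le\frac16$.

Take the trace in (3.2) and integrate. Since $\operatorname{div}w=0$,

$$\log\det J(t)=-\operatorname{tr}Q(t)-\int_{t_0}^t\operatorname{tr}(Q^2)\,ds\ge-\frac34-\frac3{36}>-1.$$

For fixed $t$ and $v$, the map $x\mapsto X_t(x,v)$ is at bounded distance from the identity, hence proper. It is therefore a diffeomorphism with Jacobian at least $1/e$. Change variables in $x$ and integrate in $v$. ∎

## 4. The fluid with a given force

Normalize the Fourier transform so that $z=\int e^{ix\cdot\xi}\hat z\,d\xi$, and set $\|z\|_{\mathcal A}=\|\hat z\|_1$. Then $\|z\|_\infty\le\|z\|_{\mathcal A}$ and $\|z\otimes z'\|_{\mathcal A}\le\|z\|_{\mathcal A}\|z'\|_{\mathcal A}$. Define

$$\mathcal SG(t)=\int_0^te^{(t-s)\Delta}\mathbb PG(s)\,ds,\qquad B(u,w)=-\mathcal S\operatorname{div}(u\otimes w),$$

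and $\|G\|_Y=\|G\|_{L^2L^1}+\|G\|_{L^2L^4}$. Note that $\|G\|_{L^2L^2}\le\|G\|_Y$. The Navier–Stokes equations with force $G$ read

$$u=e^{t\Delta}u_0+\mathcal SG+B(u,u).\tag{4.1}$$

**Lemma 2.** *There is a universal $\varepsilon\in(0,1)$ with the following property. If $\|u_0\|_{H^\sigma}\le\varepsilon$ and $\|G\|_Y\le\varepsilon$, then (4.1) has a unique solution $u=U(G)$ with $\|u\|_{L^2\mathcal A}\le\frac14$. Uniqueness also holds on each $[0,T]$. Moreover:*

*(a) $u\in C_b(\mathbb R_+;H^\sigma)$ and $\|u\|_{(\sigma)}\le1$. If $u(s)\in H^1$, then $u\in C_b([s,\infty);H^1)$, and $\nabla^2u$, $u\cdot\nabla u$, $\partial_tu$ belong to $L^2(s,\infty;L^2)$.*

*(b) $u$ satisfies the hypotheses of Lemma 1, and $\int_0^Tt\|\nabla u\|_\infty dt\le C_T$.*

*(c) $\int_0^T[u]_\eta\,dt<\infty$ for all $T<\infty$ and $0\le\eta<\frac12$.*

*Proof.* **Construction.** By Cauchy–Schwarz,

$$\|e^{t\Delta}z\|_{\mathcal A}^2\le\int\frac{e^{-t|\xi|^2}}{|\xi|^2}d\xi\int e^{-t|\xi|^2}|\xi|^2|\hat z|^2d\xi=\frac C{\sqrt t}\int e^{-t|\xi|^2}|\xi|^2|\hat z|^2d\xi .$$

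Integration in $t$ gives $\|e^{t\Delta}z\|_{L^2\mathcal A}\le C\|z\|_{\dot H^{1/2}}$.

Hölder's inequality, applied in $x$ for the $L^4$ bound and in $\xi$ for the others, gives

$$
\begin{aligned}
\|e^{t\Delta}\mathbb Pz\|_{\mathcal A}&\le C\min\big(t^{-3/4}\|z\|_2,\ t^{-3/2}\|z\|_1\big),\\
\|\nabla e^{t\Delta}\mathbb Pz\|_\infty&\le C\min\big(t^{-7/8}\|z\|_4,\ t^{-2}\|z\|_1\big).
\end{aligned}\tag{4.2}
$$

Both right sides are integrable on $\mathbb R_+$. Thus, for $p=1,2$,

$$\|\mathcal SG\|_{L^p\mathcal A}\le C\|G\|_{L^p(L^1\cap L^2)},\qquad\|\nabla\mathcal SG\|_{L^pL^\infty}\le C\|G\|_{L^p(L^1\cap L^4)}.\tag{4.3}$$

Since $\||\xi|e^{-t|\xi|^2}\|_{L^2_t}\le1$ and $\||\xi|^2e^{-t|\xi|^2}\|_{L^1_t}\le1$, Minkowski's inequality yields

$$\|B(u,w)\|_{L^2\mathcal A},\ \ \|\nabla B(u,w)\|_{L^1\mathcal A}\ \le\ \|u\otimes w\|_{L^1\mathcal A}\le\|u\|_{L^2\mathcal A}\|w\|_{L^2\mathcal A}.\tag{4.4}$$

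For small $\varepsilon$, the right side of (4.1) is therefore a contraction of the ball of radius $\frac14$ in $L^2\mathcal A$, on $\mathbb R_+$ or on $[0,T]$. The Picard iterates $u^n$ starting from $0$ satisfy $\|u^n\|_{L^2\mathcal A}\le C\varepsilon$. So far, only the $\dot H^{1/2}$ norm of $u_0$ has been used.

**(a)** Let $r\in\{\frac12,1\}$. From $\langle\xi\rangle^r\le\langle\xi-\zeta\rangle^r+\langle\zeta\rangle^r$ and Young's inequality,

$$\|z\otimes z\|_{H^r}\le2\|z\|_{\mathcal A}\|z\|_{H^r}.$$

Also $\||\nabla|^{-1}G\|_{H^r}\le C\|G\|_{L^1\cap L^2}$, because $|\xi|^{-2}$ is locally integrable. By (2.1),

$$\|u^{n+1}\|_{(r)}\le C(\|u_0\|_{H^r}+\varepsilon)+C\varepsilon\|u^n\|_{(r)}.$$

For small $\varepsilon$ this gives $\|u\|_{(r)}\le C(\|u_0\|_{H^r}+\varepsilon)$, and (2.1) gives continuity. Taking $r=\sigma$ proves the first claim.

Since $\|u(s)\|_{H^{1/2}}\le C\varepsilon$, the construction can be restarted at any time $s$, and it returns $u$ by uniqueness. If $u(s)\in H^1$, take $r=1$. The bounds on $u\cdot\nabla u$ and $\partial_tu$ then follow from $u\in L^2L^\infty$ and the equation.

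**(b)** Take $g_1=\|\nabla e^{t\Delta}u_0\|_{\mathcal A}+\|\nabla B(u,u)\|_{\mathcal A}$ and $g_2=\|\nabla\mathcal SG\|_\infty$. We have $\|\nabla e^{t\Delta}u_0\|_{\mathcal A}\le C\varepsilon t^{-5/4}$. In case (II) we also have

$$\int_0^\infty\|\nabla e^{t\Delta}u_0\|_{\mathcal A}\,dt=\int|\xi|^{-1}|\hat u_0|\,d\xi\le C\|u_0\|_{H^1}\le C\varepsilon.$$

Together with (4.3) and (4.4), these bounds give (3.1) and the weighted estimate. For almost every $t$, the gradient of each term in (4.1) is continuous in $x$, since the integrals defining it converge in the uniform norm.

**(c)** The last two terms of (4.1) have gradients in $L^1(0,T;L^\infty)$, so only $e^{t\Delta}u_0$ needs attention. Let $\ell(\xi)=\log(e+|\xi|)$. For $0<r\le1$ we have $\ell(\xi)\le(1-\log r)\,\ell(r\xi)$ and $\min(2,r|\xi|)\,\ell(r\xi)\le Cr|\xi|$. With $r=|x-y|$, it follows that

$$|e^{ix\cdot\xi}-e^{iy\cdot\xi}|\le\min(2,r|\xi|)\le Cr(1-\log r)^{1-\eta}\,|\xi|\,\ell(\xi)^{\eta-1}.$$

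Since $\int_0^Te^{-t|\xi|^2}dt\le C_T\langle\xi\rangle^{-2}$,

$$\int_0^T[e^{t\Delta}u_0]_\eta\,dt\le C_T\int\frac{|\hat u_0|\,d\xi}{\langle\xi\rangle\,\ell^{1-\eta}}\le C_T\|u_0\|_{H^{1/2}}\Big(\int\frac{d\xi}{\langle\xi\rangle^3\ell^{2-2\eta}}\Big)^{1/2}.$$

The last integral is finite for $\eta<\frac12$. ∎

## 5. The drag force

From now on $c_0\le\varepsilon^2$, and constants may depend on $M,\Lambda,q$. Let

$$\mathcal U=\{U(G):\|G\|_Y\le\varepsilon\}.$$

By Lemma 2, every field in $\mathcal U$ is admissible.

**Lemma 3.** *For all $w\in\mathcal U$, $t\ge0$ and $\psi\ge0$,*

$$\int\big(\langle v\rangle^2+\langle V_t\rangle^2\big)\psi(X_t)\,d\mu\le C\|\psi\|_1.\tag{5.1}$$

*In particular, $\int\langle v\rangle^2f[w]\,dv\le C$. Moreover, with $C_1=C_1(M,\Lambda)$,*

$$
\begin{aligned}
\|F[w](t)\|_1&\le C_1,\\
\|F[w](t)\|_\infty&\le C_1\gamma(t),\qquad \gamma(t):=e^{-t}+\|w(t)\|_\infty+\int_0^te^{s-t}\|w(s)\|_\infty ds.
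\end{aligned}\tag{5.2}
$$

*Proof.* By (2.4), $\langle V_t\rangle\le2\langle v\rangle$, so it suffices to prove (5.1) with the weight $\langle v\rangle^2$. In case (II), this is Lemma 1 with $h=\langle v\rangle^2f_0$.

In case (I), let $h_t$ be the density of the image of $\langle v\rangle^2\mu$ under the flow. For $t\le t_0$,

$$h_t(X_t,V_t)=e^{3t}\langle v\rangle^2f_0(x,v)\le C\langle V_t\rangle^{2-q}.$$

Since $q>5$, we get $\int\|h_t(\cdot,v)\|_\infty dv\le C$. This proves (5.1) for $t\le t_0$. For later times, apply Lemma 1 to $h_{t_0}$.

By (2.4), $|W|\le\gamma(t)\langle v\rangle$. The second bound in (5.2) follows from (2.3), (5.1) and duality. For the first,

$$\|F[w]\|_1\le\int|W|\,d\mu\le\int(|v|+1)\,d\mu+M^{1/2}\|w(t,X)\|_\mu\le C(1+\|w\|_2)\le C.$$

These two bounds use (5.1) only with the weight $\langle v\rangle$. For that weight the argument works with $5$ in place of $q$, so $C_1$ is independent of $q$. ∎

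**Lemma 4.** *Let $w_1,w_2$ be admissible on $[0,T]$, with $\int\langle v\rangle^2f[w_i]\,dv\le R$ and $\int_0^Tt\|\nabla w_1\|_\infty dt\le R$. Let $u_i$ be an admissible solution of the Navier–Stokes equations with datum $u_0$ and force $F[w_i]$. Then*

$$\|(u_1-u_2)(t)\|_2\le C_*\int_0^t\|w_1-w_2\|_2\,ds\qquad(t\le T),$$

*where $C_*$ depends only on $T$, $R$ and bounds for $w_1,w_2,u_1$ in $L^2(0,T;L^\infty)$.*

*Proof.* Constants in this proof have the same dependence as $C_*$. Write $\delta X=X_1-X_2$, and similarly for the other quantities. Set $y(t)=\int_0^t\|\delta W\|_\mu\,ds$.

By (2.3), $\|\delta V\|_\mu\le y$, and hence $\|\delta X\|_\mu\le ty$. Since

$$\delta W=\delta V-\big(w_1(t,X_1)-w_1(t,X_2)\big)-\delta w(t,X_2),$$

we have $y'\le(1+t\|\nabla w_1\|_\infty)\,y+R^{1/2}\|\delta w\|_2$. By Gronwall's lemma,

$$y(t)\le C\int_0^t\|\delta w\|_2\,ds.\tag{5.3}$$

For $\phi\in H^1$, (2.3) gives

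$$\int\delta F\cdot\phi\,dx=\int\delta W\cdot\phi(X_2)\,d\mu+\int W_1\cdot\big(\phi(X_1)-\phi(X_2)\big)\,d\mu.$$

By (2.4), $|\delta V|\le C$. Thus $|W_1|\le C(1+\|w_1\|_\infty)\langle V_i\rangle$ for both $i=1$ and $i=2$. The moment bound gives $\|\langle V_i\rangle\phi^*(X_i)\|_\mu\le C\|\nabla\phi\|_2$. So (2.2) and Cauchy–Schwarz yield

$$\Big|\int\delta F\cdot\phi\,dx\Big|\le Cy'\|\phi\|_2+C(1+\|w_1\|_\infty)\,y\,\|\nabla\phi\|_2.$$

Both $u_i\otimes u_i$ and $F[w_i]$ lie in $L^2(0,T;L^2)$, so we may test the equation for $\delta u$ against $\delta u$. The convection terms contribute at most $\|u_1\|_\infty\|\delta u\|_2\|\nabla\delta u\|_2$. Absorbing $\nabla\delta u$ into the viscous term, we get

$$\frac d{dt}\|\delta u\|_2^2\le C\|u_1\|_\infty^2\|\delta u\|_2^2+Cy'\|\delta u\|_2+C(1+\|w_1\|_\infty^2)\,y^2.$$

Let $m(t)=\sup_{[0,t]}\|\delta u\|_2$. Gronwall's lemma gives $m^2\le C(ym+y^2)$, so $m\le Cy$. Now use (5.3). ∎

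## 6. Proof of part (1)

**Energy identity.** For any solution on $[0,T]$, testing the fluid equation against $u$ and using (2.3) gives

$$\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2=\int W\cdot u(t,X)\,d\mu,\qquad\frac12\frac d{dt}\|V\|_\mu^2=-\int W\cdot V\,d\mu.$$

The sum is $E'=-D$. Since $\|F\|_1\le\int|W|\,d\mu\le\sqrt{MD}$, it follows that

$$\int_0^T\|F\|_1^2\,dt\le ME(0)\le Mc_0/2.\tag{6.1}$$

**Choice of constants.** For $w\in\mathcal U$, (5.2) gives $\|F[w]\|_{L^2L^\infty}\le2C_1$. As $\|F\|_4\le\|F\|_1^{1/4}\|F\|_\infty^{3/4}$, there is $\kappa=\kappa(M,\Lambda)>0$ such that, for all $T$ and all $w\in\mathcal U$,

$$\int_0^T\|F[w]\|_1^2\,dt\le\kappa\quad\Longrightarrow\quad\|\mathbf 1_{[0,T]}F[w]\|_Y\le\varepsilon.\tag{6.2}$$

Choose $c_0\le\varepsilon^2$ with $Mc_0\le\kappa$, and put $\tau=\kappa/(2C_1^2)$.

**A complete space.** Let $\mathcal U_T$ be the set of restrictions to $[0,T]$ of the fields in $\mathcal U$. It is closed in $C([0,T];L^2)$. Indeed, suppose $U(G_n)\to u$ in that space. A subsequence of $G_n$ converges weakly in $L^2L^2$ to some $G$ with $\|G\|_Y\le\varepsilon$. Equation (4.1) passes to the limit in distributions, and $\|u\|_{L^2(0,T;\mathcal A)}\le\frac14$ by Fatou's lemma. Hence $u=U(G)$ on $[0,T]$.

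**Existence.** Suppose that $u\in\mathcal U_T$ satisfies the left side of (6.2), and that $u=U(\mathbf 1_{[0,T]}F[u])$ on $[0,T]$. This holds trivially for $T=0$. Then $(f[u],u)$ solves (VNS) on $[0,T]$, so (6.1) applies.

Let $T'=T+\tau$, and consider the nonempty closed set

$$\mathcal K=\{w\in\mathcal U_{T'}:\ w=u\text{ on }[0,T]\}.$$

For $w\in\mathcal K$ we have $F[w]=F[u]$ on $[0,T]$. By (6.1) and (5.2),

$$\int_0^{T'}\|F[w]\|_1^2\,dt\le\frac\kappa2+C_1^2\tau=\kappa.$$

By (6.2) and Lemma 2, $\Phi(w)=U(\mathbf 1_{[0,T']}F[w])|_{[0,T']}$ is well defined and maps $\mathcal K$ into itself.

By Lemmas 2 and 3, Lemma 4 applies with the same constant $C_*$ throughout $\mathcal K$. So $\Phi^n$ has Lipschitz constant at most $(C_*T')^n/n!$, and $\Phi$ has a fixed point. This extends $u$ to $[0,T']$ with the same properties.

By induction we obtain a global solution with $u=U(F[u])\in\mathcal U$. The remaining assertions of part (1) follow from Lemmas 2 and 3 and the formula for $\nabla P$.

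**Uniqueness.** Let $(\tilde f,\tilde u)$ be another solution with the same data. Apply Lemma 4 with $w_1=u_1=u$ and $w_2=u_2=\tilde u$. Gronwall's lemma gives $\tilde u=u$, and then $\tilde f=f[u]$. ∎

## 7. Proof of part (2)

Put $K=\|W\|_\mu^2=\iint|v-u|^2f$. Since $\rho$ is bounded in $L^1\cap L^\infty$,

$$\|F\|_1+\|F\|_2\le C\sqrt K,\qquad\iint|v|^2f\le2K+2\|\rho\|_{3/2}\|u\|_6^2\le CD.\tag{7.1}$$

### Decay of the energy

Fix $T<\infty$ and set

$$N=1+\|u_0\|_1+\int_0^T\sqrt D\,dt<\infty.$$

We have $\|F-u\cdot\nabla u\|_1\le C\sqrt D$. Duhamel's formula therefore gives $\|\hat u(t)\|_\infty\le CN$ on $[0,T]$. Splitting frequencies at $|\xi|=r\le1$ and using (7.1), we obtain

$$E\le C\big(N^2r^3+r^{-2}D\big).$$

This also holds for $r>1$, since $E\le1\le N$. While $E>0$, choose $r$ so that $CN^2r^3=E/2$. This gives $-E'=D\ge cN^{-4/3}E^{5/3}$, and hence

$$E(t)\le CN^2t^{-3/2}\qquad(0<t\le T).$$

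It remains to bound $N$. For $0<s<T$, Cauchy–Schwarz and the energy identity give

$$\int_s^{\min(2s,T)}\sqrt D\,dt\le\sqrt{sE(s)}\le CNs^{-1/4}.$$

Also $\int_0^s\sqrt D\le\sqrt s$. Summing over dyadic intervals, we find, for every $s>0$,

$$N\le1+\|u_0\|_1+\sqrt s+C_2Ns^{-1/4}.$$

The choice $s=(2C_2)^4$ gives $N\le C(1+\|u_0\|_1)$, independently of $T$. From now on constants may also depend on $\|u_0\|_1$. We have proved

$$E(t)\le Ct^{-3/2},\qquad\int_0^\infty\sqrt D\,dt\le C.\tag{7.2}$$

### Decay of the dissipation

Let $s\ge t_0$ with $D(s)<\infty$, and write $n=u\cdot\nabla u$. By Lemma 2(a), $\partial_tu$, $n$ and $\nabla^2u$ lie in $L^2(s,\infty;L^2)$. Along characteristics,

$$W'=-W-(\partial_tu+V\cdot\nabla u)(t,X)=-W-(\partial_tu+n)(t,X)-W\cdot\nabla u(t,X).$$

To justify the chain rule, keep the flow fixed and approximate $u$ by smooth fields in $H^1((s,T)\times\mathbb R^3)$. By (5.1), their compositions with the flow converge in $H^1(s,T;L^2(\mu))$.

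Multiply by $W$ and integrate against $\mu$. Also test the fluid equation against $\partial_tu$. This gives

$$
\begin{aligned}
\tfrac12K'&\le(\|\nabla u\|_\infty-1)K-\int F\cdot(\partial_tu+n)\,dx,\\
\tfrac12\big(\|\nabla u\|_2^2\big)'&=-\|\partial_tu\|_2^2+\int(F-n)\cdot\partial_tu\,dx.
\end{aligned}
$$

The terms $\int F\cdot\partial_tu$ cancel in the sum. By (7.1), Young's inequality, (3.1) and the bound $g_2-\frac12\le g_2^2$,

$$\tfrac12D'\le\big(\|\nabla u\|_\infty-\tfrac12\big)K+C\|n\|_2^2\le\big(g_1+g_2^2+C\|u\|_\infty^2\big)D.$$

The coefficient of $D$ has integral at most $C$ on $(t_0,\infty)$. So $D(t)\le CD(s)$ whenever $t\ge s\ge t_0$. For positive $t\ge2t_0$, average over $s\in(t/2,t)$:

$$D(t)\le\frac Ct\int_{t/2}^tD\,ds\le\frac CtE(t/2)\le Ct^{-5/2}.$$

### Asymptotics of the particles

The map $(x,v)\mapsto(x,u(t,x))$ sends $f(t)$ to $\rho(t)\otimes\delta_{v=u(t)}$. Hence both the Wasserstein distance and $\|j-\rho u\|_1$ are at most

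$$\iint|v-u|f\le\sqrt{MD}\le Ct^{-5/4}.$$

By (7.1), $\|j\|_1\le C\sqrt D$, so $j_\infty\in L^1$ by (7.2). The equation $\partial_t\rho+\operatorname{div}j=0$ gives

$$\rho(t)-\rho_0+\operatorname{div}j_\infty=\operatorname{div}\int_t^\infty j\,ds,\qquad\Big\|\int_t^\infty j\,ds\Big\|_1\le Ct^{-1/4}.$$

This is the $\dot W^{-1,1}$ estimate. Since $\rho$ is bounded, weak-$*$ convergence follows.

### Integrability of the gradient

We have $\|F-n\|_{L^1\cap L^2}\le C(1+\|u\|_\infty)\sqrt D$. This is integrable in time, because $\sqrt D\in L^1\cap L^2$ and $u\in L^2L^\infty$. Since $u=e^{t\Delta}u_0+\mathcal S(F-n)$, (4.2) and (4.3) give $u\in L^1L^\infty$.

By (5.2), $F\in L^1L^\infty$, and hence $F\in L^1(L^1\cap L^4)$. By (4.3), $g_2=\|\nabla\mathcal SF\|_\infty$ is integrable. Therefore $\nabla u\in L^1(t_0,\infty;L^\infty)$. The theorem is proved. ∎

## 8. A remark on the order of the norms in case (II)

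This section is not used above. It shows that in case (II) the norm $\|f(t)\|_{L^1_vL^\infty_x}$ need not stay bounded, even near $t=0$.

Let $\Omega$ be the open unit ball. Take a small divergence-free $u_0\in C_c^\infty$ whose first component has different values at two points $a,b\in\Omega$. The set $\{v:v_1\in\mathbb Q\}$ is null, so it lies in an open set $\mathcal O$ with $\int_{\mathcal O}\langle v\rangle^2dv<\infty$. For small $\lambda>0$, the theorem applies in case (II) to $f_0=\lambda\mathbf 1_{\Omega\times\mathcal O}$.

Since $D$ is bounded, (4.2) gives

$$\|u(t)-e^{t\Delta}u_0\|_\infty\le C\int_0^t(t-s)^{-3/4}\big(1+\|u(s)\|_\infty\big)\,ds.$$

Iterating this inequality shows that $u$ is bounded near $t=0$. It then gives $u(t)\to u_0$ uniformly as $t\to0$.

Fix $\zeta\in\mathbb R^3$. Uniformly for $y$ in the segment $[a,b]$, the characteristic through $(y,\zeta)$ at time $t$ starts from

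$$\big(y+O(t),\ e^t\zeta-tu_0(y)+o(t)\big).$$

For small $t$, the first component of this initial velocity is a nonconstant continuous function of $y$, so it takes a rational value. The corresponding starting point lies in $\Omega\times\mathcal O$. Thus $f(t,\cdot,\zeta)\ge\lambda$ on a nonempty open set. By Fatou's lemma,

$$\int\|f(t,\cdot,\zeta)\|_\infty\,d\zeta\longrightarrow\infty\qquad\text{as }t\to0^+.$$
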